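\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathbb D}
\newcommand{\DC}{\mathbb{DC}}
\newcommand{\m}{\mathfrak m}
\newcommand{\pbar}{\overline p}
\newcommand{\Xtop}{X^{top}}
\newcommand{\Coh}{\mathit{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\begin{document}

\title{A short construction of the perverse coherent $t$-structure}
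\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Deligne and Bezrukavnikov
that a monotone and comonotone perversity defines a $t$-structure on the
bounded derived category of (equivariant) coherent sheaves. The truncation
triangle is built in one step for each value of the perversity, using the
Artin--Rees lemma. Neither Noetherian induction nor a finiteness theorem for
local cohomology is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a scheme with a dualizing complex, possibly acted on by an
algebraic group, and let $p$ be an integer-valued function on its (invariant)
points. Imitating \cite{BBD}, one bounds the stalks of a coherent complex from
above by $p$, and its costalks from below. The main theorem of
Bezrukavnikov's note \cite{B}, which goes back to Deligne, says that these
conditions define a $t$-structure when $p$ is monotone and comonotone. Our
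purpose is to simplify its proof, in the full equivariant generality
of \cite{B}.

The known proofs follow two routes. On the first, one truncates in the derived
category of quasi-coherent sheaves, and then shows that the result is coherent
by a finiteness theorem for local cohomology. This was Deligne's argument (see
the introduction to \cite{B}). It is also that of Kashiwara \cite{Ka} for
regular schemes and of Takahashi \cite{T} for CM-excellent rings; see
\cite{Ga,AJS} for related work, and \cite{CLMP,L} for extensions of \cite{T}
to schemes and algebraic spaces.

The second route is taken in \cite{B}, and for stacks in \cite{AB}. In
\cite{B} both the vanishing of $\Hom$ and the existence of triangles are
proved by Noetherian induction on closed subschemes $Z\subset X$. To run these
inductions one compares the coherent and quasi-coherent derived categories,
studies the effect of $i_Z^*$ and $i_Z^!$ on the perverse conditions, passes
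to a limit over the thickenings of $Z$, and shows that a complex with
cohomology supported on $Z$ comes from one such thickening.

We also mention Bondal's construction \cite{Bo}, which produces the
perversities depending only on dimension out of the standard $t$-structure and
its dual, and Vit\'oria's description \cite{V} by iterated tilting in the
smooth projective case.

Here the scheme stays fixed, and the induction is on the values of $p$.
Suppose that $p\geq n$ on the support of a complex, and apply the ordinary
truncation in degree $n$. The lower part satisfies the stalk condition
everywhere. The upper part satisfies the costalk condition except possibly
where $p>n$. We correct it by multiplying the terms of its dual by high powers
of suitable ideals. The error is supported where $p\geq n+1$, and we repeat.
The vanishing of $\Hom$ needs no induction at all: it follows from a formula
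for the depth of $\uHom$, and the same formula replaces local duality.

Several ingredients are borrowed. Splitting an object into three pieces, the
last of which is obtained by duality, is the idea of \cite{B}. An induction
along the sets $\{p\geq n\}$ is used for quasi-coherent complexes in
\cite[\S3]{Ka}. Lemma \ref{depth} is a known formula of commutative algebra
(see \cite{FI}), whose proof we include. The device of Lemma \ref{shrink} is
familiar from Deligne's appendix to \cite{H} and from the comparison of
derived categories with supports (cf.\ \cite[\S1.15]{Ke}). What appears to be
new is that this device lets the induction on $n$ run among coherent
complexes, so that the machinery of both routes can be dropped.

\section{Preliminaries}\label{prel}

Let $S$ be a Noetherian scheme of finite Krull dimension, $X$ a scheme of
finite type over $S$, and $G$ a flat affine $S$-group scheme of finite type
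acting on $X$. We write $\Coh$ for the category of $G$-equivariant coherent
sheaves on $X$, and assume that each of its objects is a quotient of a locally
free one. These assumptions hold in \cite{B}, where $S$ has a dualizing
complex and hence finite dimension \cite[\S V.7]{H}. For the non-equivariant
case take $G$ trivial.

Put $D=D^b(\Coh)$, with standard truncations $\tau_{\leq n}$, $\tau_{>n}$. For
bounded complexes $\F,\G$, the derived internal Hom
$\uHom(\F,\G)\in D^+(\Coh)$ is represented by $\uHom^\bullet(\cP,\G)$, where
$\cP$ is any bounded above locally free resolution of $\F$ in $\Coh$.

For $x\in X$ and $\F\in D^+(\Coh)$, let $i_x^*\F=\F_x$ be the stalk and
$i_x^!\F=R\Gamma_{\m_x}(\F_x)$ the costalk of the underlying complex of
sheaves. Set
\[
\tp_x\F=\sup\{j : H^j(i_x^*\F)\neq0\},\qquad
\depth_x\F=\inf\{j : H^j(i_x^!\F)\neq0\},
\]
where $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. If $\F$ has no
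cohomology below degree $k$, then neither has $i_x^!\F$, and $H^k(i_x^!\F)$ is
the $\m_x$-power torsion of $\cH^k(\F)_x$. For such $\F$ we therefore have
\begin{equation}\label{low}
\depth_x\F\geq k,\ \text{ with equality if $x$ is a generic point of }
\supp\cH^k(\F).
\end{equation}

\begin{Lem}\label{depth}
For $\F,\G\in D$ and $x\in X$,
\[
\depth_x\uHom(\F,\G)=\depth_x\G-\tp_x\F .
\]
\end{Lem}

\begin{proof}
The functor $R\Gamma_{\m_x}$ is tensor product with a bounded complex of flat
modules (the \v Cech complex). The terms of $\cP_x$ are free of finite rank,
so it commutes with $\Hom^\bullet(\cP_x,-)$, and
$i_x^!\uHom(\F,\G)=R\Hom_{\cO_x}(\F_x,i_x^!\G)$.

Let $t=\tp_x\F$ and $e=\depth_x\G$. If either is infinite, both sides of the
formula are $+\infty$. Otherwise this $R\Hom$ has no cohomology below degree
$e-t$, and in that degree its cohomology is $\Hom(H^t(\F_x),H^e(i_x^!\G))$.
This is nonzero, since the residue field is a quotient of the first module (by
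Nakayama's lemma) and a submodule of the second (which is $\m_x$-power
torsion).
\end{proof}

As in \cite{B}, let $\Xtop\subset X$ be the set of generic points of
$G$-invariant subschemes. Two points $x,y\in\Xtop$ are \emph{equivalent} if
$y$ lies in the image $G(x)$ of the action map $G\times_S\Spec k(x)\to X$. We
need two facts, both obvious for trivial $G$.

(a) For $M\in\Coh$, the generic points of $\supp M$ lie in $\Xtop$. Indeed,
the annihilator of $M$ is an invariant ideal.

(b) Each $x\in\Xtop$ lies on an invariant closed subscheme $\overline{G(x)}$
whose generic points are equivalent to $x$. Namely, take the scheme-theoretic
image of the action map. It is invariant because its formation commutes with
flat base change, and its generic points are images of generic points of the
Noetherian scheme $G\times_S\Spec k(x)$.

Call a subset $Z\subset\Xtop$ \emph{stable} if it is closed under equivalence
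and under specialization in $\Xtop$. An object of $\Coh$ or of $D$ is
\emph{supported on $Z$} if its stalks at the points of $\Xtop\setminus Z$ are
zero (for a complex, acyclic).

\begin{Lem}\label{shrink}
Let $Z\subset\Xtop$ be stable. Every bounded complex $\E$ over $\Coh$ has a
subcomplex $\E'$ such that $\E/\E'$ is supported on $Z$, and no generic point
of any $\supp\cH^i(\E')$ lies in $Z$.
\end{Lem}

\begin{proof}
For $M\in\Coh$, let $T(M)$ be its largest subobject supported on $Z$; it
exists because $M$ is Noetherian. Let $I$ be the annihilator of $T(M)$. By the
Artin--Rees lemma, applied on a finite affine cover,
$I^mM\cap T(M)\subset I\cdot T(M)=0$ for large $m$. Thus $N=I^mM$ is a
subobject of $M$ such that $T(N)=0$ and $M/N$ is supported on $Z$.

Let $\partial$ be the differential of $\E$. We define $\E'$ from left to
right, starting in the degrees where $\E$ vanishes. Given $\E'^{\,i-1}$,
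choose $N$ as above in $M=\E^i/\partial\E'^{\,i-1}$, and let $\E'^{\,i}$ be
its preimage in $\E^i$. Then $\E'$ is a subcomplex, and $\E^i/\E'^{\,i}=M/N$
is supported on $Z$. The sheaf $H=\cH^i(\E')$ is a subobject of $N$, so
$T(H)=0$.

Suppose that a generic point $x$ of $\supp H$ lies in $Z$. By (b), the
subobject of $H$ killed by the ideal of $\overline{G(x)}$ is supported on $Z$.
Its stalk at $x$ contains the socle of $H_x$, a nonzero module of finite
length. This contradicts $T(H)=0$.
\end{proof}

\section{The perverse $t$-structure}

The data of the theorem are an equivariant dualizing complex and a perversity.
The first is an object $\DC\in D$ such that $\D=\uHom(-,\DC)$ maps $D$ to
itself and the natural map $\F\to\D\D\F$ is an isomorphism for all $\F\in D$.
We set $d(x)=\depth_x\DC$; this is $-\dim(x)$ in the notation of \cite{B}.
Lemma \ref{depth} gives
\begin{equation}\label{dual}
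\depth_x\D\E=d(x)-\tp_x\E\qquad(\E\in D).
\end{equation}
The function $d$ is finite and bounded: take $\E=\DC$ in \eqref{dual}, and use
$\D(\DC)=\cO_X$ and $0\leq\depth_x\cO_X\leq\dim X$.

A \emph{perversity} is a function $p:\Xtop\to\mathbb Z$ taking equal values at
equivalent points. Its \emph{dual} is $\pbar=d-p$.

\begin{Def}
The full subcategories $D^{p,\leq0}$ and $D^{p,\geq0}$ of $D$ are given by
\begin{align*}
\F\in D^{p,\leq0}&\iff \tp_x\F\leq p(x)\ \text{ for all }x\in\Xtop,\\
\F\in D^{p,\geq0}&\iff \depth_x\F\geq p(x)\ \text{ for all }x\in\Xtop.
\end{align*}
The subcategory $D^{p,>0}=D^{p,\geq0}[-1]$ is then given by
$\depth_x\F>p(x)$.
\end{Def}

These subcategories are closed under extensions, by the long exact sequences
of cohomology. Clearly $D^{p,\leq0}[1]\subset D^{p,\leq0}$ and
$D^{p,>0}\subset D^{p,\geq0}$.

\begin{Prop}\label{hom}
If $\F\in D^{p,\leq0}$ and $\G\in D^{p,>0}$, then $\Hom(\F,\G)=0$.
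\end{Prop}

\begin{proof}
Represent a morphism $\F\to\G$ by a chain map $f:\cP\to\G$, where $\cP$ is a
bounded above locally free resolution of $\F$, and put
$\R=\uHom^\bullet(\cP,\G)$. If $\R$ is not acyclic, let $\cH^k(\R)$ be its
lowest nonzero cohomology sheaf, and $x$ a generic point of the support of
that sheaf. Then $x\in\Xtop$ by (a), so \eqref{low} and Lemma \ref{depth} give
\[
k=\depth_x\R=\depth_x\G-\tp_x\F>0 .
\]
Hence $\tau_{\leq0}\R$ is acyclic, and so is $(\tau_{\leq0}\R)\otimes\cP$.
Viewing $f$ as a chain map $\cO_X\to\tau_{\leq0}\R$, we can factor it as
$\cP\to(\tau_{\leq0}\R)\otimes\cP\to\G$, the second arrow being evaluation.
Thus $f$ is zero in $D^-(\Coh)$, of which $D$ is a full subcategory.
\end{proof}

\begin{Def}
A function $q$ on $\Xtop$ is \emph{monotone} if $q(x)\geq q(y)$ whenever
$x\in\overline{\{y\}}$. A perversity $p$ is \emph{comonotone} if $\pbar$ is
monotone.
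\end{Def}

\begin{Thm}[{Deligne, Bezrukavnikov \cite[Theorem 1]{B}}]\label{main}
For every monotone and comonotone perversity $p$, the pair
$(D^{p,\leq0},D^{p,\geq0})$ is a $t$-structure on $D=D^b(\Coh)$.
\end{Thm}

\begin{proof}
For classes of objects $\mathcal A,\mathcal B\subset D$, let
$\mathcal A*\mathcal B$ consist of those $\F$ that fit into a distinguished
triangle $A\to\F\to B\to A[1]$ with $A\in\mathcal A$, $B\in\mathcal B$. This
operation is associative \cite[Lemme 1.3.10]{BBD}. After Proposition
\ref{hom}, the remaining axiom is that $D=D^{p,\leq0}*D^{p,>0}$.

The monotone functions $p$ and $\pbar$ are bounded below, because $X$ has
finitely many generic points. Their sum $d$ is bounded, so $p$ is bounded.
Hence the stable set $Z_n=\{x\in\Xtop : p(x)\geq n\}$ is all of $\Xtop$ for
$n\ll0$ and is empty for $n\gg0$. We show by descending induction on $n$ that
\emph{every $\F\in D$ supported on $Z_n$ lies in $D^{p,\leq0}*D^{p,>0}$}. If
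$Z_n$ is empty, then $\F=0$ by (a).

Let $\F$ be supported on $Z_n$. Then $\tau_{\leq n}\F\in D^{p,\leq0}$, since
its stalks vanish where $p<n$. Represent $\D(\tau_{>n}\F)$ by a bounded
complex $\E$, and let $\E'\subset\E$ be given by Lemma \ref{shrink} for
$Z=Z_{n+1}$. Dualizing, we get a distinguished triangle
\[
\F_1\to\tau_{>n}\F\to\D\E'\to\F_1[1],\qquad \F_1=\D(\E/\E').
\]
Here $\F_1$ is supported on $Z_{n+1}$, because $\D$ commutes with
localization.

We claim that $\D\E'\in D^{p,>0}$. By \eqref{dual} we must show that
$i<\pbar(x)$ whenever $x\in\Xtop$ lies in $\supp\cH^i(\E')$. Choose a generic
point $y$ of this support with $x\in\overline{\{y\}}$. By (a) and Lemma
\ref{shrink} we have $y\in\Xtop\setminus Z_{n+1}$. So $p(y)\leq n$ and
$\cH^i(\E)_y=\cH^i(\E')_y\neq0$. Now \eqref{dual}, \eqref{low} and
comonotonicity give
\[
i\leq\tp_y\E=d(y)-\depth_y(\tau_{>n}\F)<d(y)-n\leq\pbar(y)\leq\pbar(x),
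\]
as claimed.

Applying the induction hypothesis to $\F_1$, we conclude that
\begin{align*}
\F\in\{\tau_{\leq n}\F\}*\{\F_1\}*\{\D\E'\}
&\subset D^{p,\leq0}*(D^{p,\leq0}*D^{p,>0})*D^{p,>0}\\
&=D^{p,\leq0}*D^{p,>0}.\qedhere
\end{align*}
\end{proof}

\begin{Rem}
The complex $\DC$ belongs to the statement of the theorem, here as in
\cite{B}, since comonotonicity is defined in terms of it. Conditions under
which one exists are given in \cite[Proposition 1]{B} and \cite[\S2]{AB}; they
play no part in the proof. Of $\DC$ we used only the defining property. In
particular we did not use that it has finite injective dimension, or that
$i_x^!\DC$ is concentrated in one degree.
\end{Rem}

\begin{Rem}
The proof is a finite procedure. Starting from $n=\min p$, one replaces $\F$
by $\F_1$ and $n$ by $n+1$, and reaches zero after at most $\max p-\min p+1$
steps. The perverse truncation $\tau^p_{\leq0}$ of the original object is an
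iterated extension of the objects $\tau_{\leq n}\F$ met on the way, and its
truncation $\tau^p_{>0}$ is an iterated extension of the objects $\D\E'$.
\end{Rem}

\end{document}
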